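\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\ave}{\frac{1}{N}\sum_{n=1}^{N}}

\newtheorem{T}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{A}{Proposition}
\theoremstyle{definition}
\newtheorem{D}{Definition}[section]
\newtheorem*{R}{Remark}

\title{A Short Proof of the Entangled Ergodic Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Eisner and Kunszenti-Kov\'acs on the
strong convergence of the entangled ergodic averages
$$
\frac{1}{N^k}\sum_{n_1,\ldots,n_k=1}^{N}T_m^{n_{\alpha(m)}}A_{m-1}T_{m-1}^{n_{\alpha(m-1)}}\cdots A_1T_1^{n_{\alpha(1)}}
$$
on Banach spaces. Each factor $A_jT_j^{n_{\alpha(j)}}$ is treated separately,
as an operator on Besicovitch almost periodic functions, and this yields
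convergence and the limit at once. The spectral series for the limit can
diverge. We show that it is always summable to the limit, and that it has this
sum whenever it converges.
\end{abstract}

\maketitle

\section{Introduction}

The mean ergodic theorem remains true when the powers of the operator are
multiplied by weights that can be approximated in mean by trigonometric
polynomials. We refer to Bellow, Losert \cite{BL} and Lin, Olsen, Tempelman
\cite{LOT} for such Besicovitch weights and their history. The purpose of this
note is to obtain the entangled ergodic theorem from the same principle, with
vector-valued weights.

Let $T_1,\ldots,T_m$ and $A_1,\ldots,A_{m-1}$ be bounded operators on a complex
Banach space $X$, and let $\alpha$ map $\{1,\ldots,m\}$ onto $\{1,\ldots,k\}$.
The corresponding entangled averages are
\begin{equation}\label{eq:averages}
M_N:=\frac{1}{N^k}\sum_{n_1,\ldots,n_k=1}^{N}T_m^{n_{\alpha(m)}}A_{m-1}T_{m-1}^{n_{\alpha(m-1)}}\cdots A_1T_1^{n_{\alpha(1)}}.
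\end{equation}
They go back to work of Accardi, Hashimoto, Obata \cite{AHO} in quantum
probability. Liebscher \cite{L} and Fidaleo \cite{F07,F10} obtained convergence
results for a single unitary operator, in particular when it is almost periodic
or the $A_j$ are compact. Eisner and Kunszenti-Kov\'acs \cite[Theorem 3]{EKK}
proved strong convergence under the following two conditions, which cover both
cases.
\begin{itemize}
\item[(A1)] For $j<m$ and $x\in X$, the orbit $\{T_j^nx:\,n\in\mb{N}\}$ is
relatively weakly compact. The last operator $T_m$ is power bounded and totally
ergodic.
\item[(A2)] For $j<m$ and $x\in X$, the set $\{A_jT_j^nx:\,n\in\mb{N}\}$ is
relatively norm compact.
\end{itemize}
Here total ergodicity of $T$ means that the strong limit
$$
P_\lambda:=\lim_{N\to\infty}\ave\lambda^{-n}T^n
$$
exists for each $\lambda$ in the unit circle $\mb{T}$. Then $P_\lambda$ projects
onto $\ker(\lambda-T)$, and $P_\lambda P_\mu=0$ for $\lambda\neq\mu$. An operator
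with relatively weakly compact orbits is power bounded and, by the mean ergodic
theorem, totally ergodic, see Krengel \cite[Section 2.1]{K}. We write
$P^{(j)}_\lambda$ for the projections of $T_j$ and put
$$
\Lambda:=\Big\{\lambda\in\mb{T}^m:\prod_{j\in\alpha^{-1}(a)}\lambda_j=1\text{ for all }a\Big\},
\qquad
\Pi_\lambda:=P^{(m)}_{\lambda_m}A_{m-1}P^{(m-1)}_{\lambda_{m-1}}\cdots A_1P^{(1)}_{\lambda_1}.
$$
The limit of \eqref{eq:averages} is described in \cite{EKK} as
$\sum_{\lambda\in\Lambda}\Pi_\lambda$, meaning the strong limit of the net
\begin{equation}\label{eq:net}
\Sigma_F:=\sum_{\lambda\in\Lambda\cap(F_1\times\cdots\times F_m)}\Pi_\lambda,
\qquad F=(F_1,\ldots,F_m),\quad F_j\subset\mb{T}\text{ finite}.
\end{equation}
Finite sets, and tuples of them, are always directed by inclusion.

The proof in \cite{EKK} is the only one known to us in this generality; related
splitting arguments give the polynomial and pointwise versions in
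\cite{KK12,EKK17,KK18}. It settles the almost periodic case by an induction that
distinguishes cases for $\alpha$, reduces to equal operators by passing to $X^m$,
and invokes the Jacobs--Glicksberg--de Leeuw decomposition. The error terms then
have to be controlled uniformly on the set of all partial products. This takes a
compactness lemma for products, a separability argument producing a common
sequence of density one, and the Koopman--von Neumann lemma.

We need none of these steps. We let $A_jT_j^{n_{\alpha(j)}}$ act by
multiplication on the Besicovitch almost periodic functions from $\mb{N}^k$ to
$X$. An approximation of this operator only has to be tested on a character
times a fixed vector, and the character drops out of the norm. What remains is a
statement about one orbit of one operator, which we prove directly. The map
$\alpha$ matters only in the evaluation of geometric sums at the end.

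Several ingredients are borrowed. Moving eigenvalues through the product is the
basic computation of \cite{F07,F10,EKK}, and scalar almost periodic weights are
used for entangled averages in \cite{EKK17}. The statement about one operator is
a form of the classical splitting of weakly almost periodic orbits, cf.~Eberlein
\cite{E} and \cite[Section 2.4]{K}. Our proof of it combines Wiener's lemma with
invariant measures on a set of functionals, a device taken from Jones, Lin
\cite{JL76,JL80}.

Section \ref{section:one} deals with one operator and Section
\ref{section:general} with the entangled averages. In Theorem \ref{thm:main} we
prove their strong convergence under (A1) and (A2) and identify the limit as
$\sum_{\lambda\in\Lambda}\Pi_\lambda$, summed with weights. Section
\ref{section:unweighted} shows that the weights can be omitted whenever the net
\eqref{eq:net} converges, as it always does on Hilbert spaces.

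\vspace{0.3cm}

The next example explains the weights. It shows that the formula for the limit,
read literally as in \eqref{eq:net}, is not valid on all Banach spaces.

\begin{A}\label{prop:example}
There are operators on $C(\mb{T})$ satisfying \emph{(A1)} and \emph{(A2)}, with
$m=2$ and $k=1$, for which the net \eqref{eq:net} diverges in the weak operator
topology.
\end{A}

\begin{proof}
Let $(T_1f)(z):=f(\theta z)$, where $\theta\in\mb{T}$ is not a root of unity, and
let $T_2:=T_1^{-1}$ and $A_1:=I$. All orbits are relatively compact, and $M_N=I$.
For $l\in\mb{Z}$, both $P^{(1)}_{\theta^l}$ and $P^{(2)}_{\theta^{-l}}$ map $f$
to $\hat f(l)z^l$, and all other projections vanish. So the net $(\Sigma_Ff)(1)$
converges only if $\sum_l\hat f(l)$ converges unconditionally, that is,
absolutely. This fails for the continuous function
$f(e^{it})=\sum_{l\geq2}\sin(lt)/(l\log l)$, see Zygmund \cite[Section V.1]{Z}.
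\end{proof}

\section{The case of one operator}\label{section:one}

Throughout this section $T\in\mc{L}(X)$ is power bounded and totally ergodic, and
$X_r(T)$ is the closed linear span of its eigenvectors with unimodular
eigenvalues.

\begin{D}
A \emph{cut-off} for $T$ is a family of finitely supported functions
$w_F:\mb{T}\to[0,1]$, indexed by the finite sets $F\subset\mb{T}$, such that
$w_F=1$ on $F$ and the operators $Q_F:=\sum_\lambda w_F(\lambda)P_\lambda$ are
uniformly bounded.
\end{D}

\noindent If $Ty=\lambda y$ and $\lambda\in F$, then $Q_Fy=y$. Hence every
cut-off satisfies
\begin{equation}\label{eq:reversible}
\lim_FQ_Fy=y\quad\text{for all }y\in X_r(T).
\end{equation}

We need two elementary lemmas. The first is the usual construction of de la
Vall\'ee Poussin kernels, cf.~Rudin \cite[Section 2.6]{R}.

\begin{Le}\label{lemma:cut-off}
There is a family $(w_F)$, independent of $X$ and $T$, such that for every
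$x\in X$ the vectors $\frac12Q_Fx$ lie in the closed absolutely convex hull of
$\{T^nx:\,n\in\mb{N}\}$, and $(w_F)$ is a cut-off for $T$.
\end{Le}

\begin{proof}
Put $w_\emptyset:=0$ and let $F\neq\emptyset$. The set $F^r$ of products of $r$
elements of $F$ has at most $(r+1)^{|F|}$ elements, so some $G=F^r$ satisfies
$|FG|\leq4|G|$. The function $w_F(\lambda):=|\lambda G\cap FG|/|G|$ is finitely
supported, has values in $[0,1]$ and equals $1$ on $F$. We have
$Q_Fx=\lim_N\ave K(n)T^nx$ with
$$
K(n):=\sum_\lambda w_F(\lambda)\lambda^{-n}
=\frac1{|G|}\Big(\sum_{\xi\in G}\xi^n\Big)\Big(\sum_{\eta\in FG}\eta^{-n}\Big).
$$
The two sums on the right have mean square modulus $|G|$ and $|FG|$. Thus
$\limsup_N\ave|K(n)|\leq2$ by the Cauchy--Schwarz inequality, and both assertions
follow.
\end{proof}

\begin{Le}\label{lemma:norm}
Let $(v_n)$ be a relatively compact sequence in a Banach space $Y$. If
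$\ave|\langle v_n,\varphi\rangle|\to0$ for all $\varphi\in Y'$, then
$\ave\|v_n\|\to0$.
\end{Le}

\begin{proof}
Given $\varepsilon>0$, the open sets
$\{v:\|v\|<\varepsilon+|\langle v,\varphi\rangle|\}$, $\varphi\in Y'$, cover $Y$.
Finitely many cover the sequence, so
$\|v_n\|\leq\varepsilon+\sum_{i=1}^r|\langle v_n,\varphi_i\rangle|$ for all $n$.
Now average over $n$.
\end{proof}

Three textbook facts enter the next proof. Every sequence in a relatively weakly
compact set has a weakly convergent subsequence (Eberlein--\v{S}mulian), and the
closed absolutely convex hull of such a set is weakly compact (Krein), see
Dunford, Schwartz \cite[Section V.6]{DS}. Every positive definite sequence is the
moment sequence of a finite positive measure on $\mb{T}$ (Herglotz), see
\cite[Section 1.4]{R}.

\begin{T}\label{thm:one}
Let $T$ have relatively weakly compact orbits, and let $A\in\mc{L}(X)$ be such
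that $\{AT^nx:\,n\in\mb{N}\}$ is relatively compact for all $x\in X$. Then, for
every cut-off for $T$ and every $x\in X$,
$$
\lim_F\,\limsup_{N\to\infty}\ave\|AT^n(x-Q_Fx)\|=0.
$$
\end{T}

\begin{proof}
It suffices to write $x=y+u$ with $y\in X_r(T)$, with $P_\lambda u=0$ for all
$\lambda\in\mb{T}$, and with
\begin{equation}\label{eq:weak}
\lim_{N\to\infty}\ave|\langle T^nu,\varphi\rangle|^2=0\quad\text{for all }\varphi\in X'.
\end{equation}
Indeed, then $x-Q_Fx\to u$ in norm by \eqref{eq:reversible}, and
$\ave\|AT^nu\|\to0$ by Lemma \ref{lemma:norm}.

For the cut-off of Lemma \ref{lemma:cut-off}, the net $(Q_Fx)$ has a weak cluster
point $y\in X_r(T)$ by Krein's theorem. Since $P_\lambda Q_Fx=P_\lambda x$ once
$\lambda\in F$, the vector $u:=x-y$ satisfies $P_\lambda u=0$ for all $\lambda$.

To prove \eqref{eq:weak}, fix $\varphi$ and let $\Omega$ be the weak$^*$ closure
of $\{(T')^n\varphi:\,n\in\mb{N}\}$, a compact $T'$-invariant set. Define
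$J:X\to C(\Omega)$ by $(Jv)(\omega):=\langle v,\omega\rangle$ and put $g:=Ju$.
The probability measures $\ave\delta_{(T')^n\varphi}$ have a weak$^*$ cluster
point $\mu$ with
$$
\int|g|^2\,d\mu=\limsup_{N\to\infty}\ave|\langle T^nu,\varphi\rangle|^2.
$$
As $\mu$ is $T'$-invariant, $Uh:=h\circ T'$ defines an isometry of $L^2(\mu)$,
and $UJ=JT$. By dominated convergence, $J$ maps weakly convergent sequences to
norm convergent sequences in $L^2(\mu)$. So the sequence $U^ng=JT^nu$ is
relatively compact in $L^2(\mu)$ by the Eberlein--\v{S}mulian theorem.

Herglotz's theorem gives $(U^ng\,|\,g)=\int_{\mb{T}}z^n\,d\nu$ for $n\geq0$. The
measure $\nu$ has no atoms, because
$\nu(\{\lambda\})=\lim_N\ave\lambda^{-n}(U^ng\,|\,g)=(JP_\lambda u\,|\,g)=0$.
Therefore, as in Wiener's lemma,
$$
\ave|(U^ng\,|\,g)|^2=\iint\ave(z\bar\zeta)^n\,d\nu(z)\,d\nu(\zeta)
\longrightarrow(\nu\otimes\nu)(\{z=\zeta\})=0.
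$$
Thus $\ave|(U^ng\,|\,h)|\to0$ for $h=U^lg$, $l\geq0$, and hence for $h$ in the
closed span of these vectors. The same holds trivially for $h$ orthogonal to
them. Lemma \ref{lemma:norm} yields $\|g\|_2=\ave\|U^ng\|_2\to0$, which proves
\eqref{eq:weak}.
\end{proof}

\begin{R}
A reader who prefers to quote the Jacobs--Glicksberg--de Leeuw decomposition, in
the form recalled in \cite[Section 2]{EKK17}, can stop after the first paragraph
of this proof. It provides $y\in X_r(T)$ and $u$ with \eqref{eq:weak}, and
\eqref{eq:weak} forces $P_\lambda u=0$.
\end{R}

\section{The general case}\label{section:general}

For $z\in\mb{T}^k$ and $n\in\mb{N}^k$ write $z^n:=z_1^{n_1}\cdots z_k^{n_k}$. A
\emph{trigonometric polynomial} is a finite sum of functions $n\mapsto z^nx$ with
$x\in X$. On the bounded functions $f:\mb{N}^k\to X$ we use the Besicovitch
seminorm
$$
\|f\|_B:=\limsup_{N\to\infty}\frac1{N^k}\sum_{n_1,\ldots,n_k=1}^N\|f(n)\|,
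$$
and we denote by $\mc{B}$ the closure of the trigonometric polynomials in this
seminormed space.

We can now prove the entangled ergodic theorem. Recall that the cut-offs in its
statement always exist by Lemma \ref{lemma:cut-off}.

\begin{T}\label{thm:main}
Under \emph{(A1)} and \emph{(A2)}, the averages \eqref{eq:averages} converge
strongly to an operator $L$. For any cut-offs $w^{(1)},\ldots,w^{(m)}$ for
$T_1,\ldots,T_m$, the operator $L$ is the strong limit of the net of finite sums
$$
L_F:=\sum_{\lambda\in\Lambda}w^{(1)}_{F_1}(\lambda_1)\cdots w^{(m)}_{F_m}(\lambda_m)\,
P^{(m)}_{\lambda_m}A_{m-1}P^{(m-1)}_{\lambda_{m-1}}\cdots A_1P^{(1)}_{\lambda_1}.
$$
\end{T}

\begin{proof}
Let $Q^{(j)}_{F_j}$ be the operators given by the cut-off for $T_j$. For $j<m$
and bounded $f$ set
$$
(S_jf)(n):=A_jT_j^{n_{\alpha(j)}}f(n),\qquad
(S_j^Ff)(n):=A_jT_j^{n_{\alpha(j)}}Q^{(j)}_{F_j}f(n).
$$
These operators are bounded for $\|\cdot\|_B$, uniformly in $F$. Each $S_j^F$
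preserves the trigonometric polynomials, and hence $\mc{B}$. If $f(n)=z^nx$, then
$$
\|S_jf-S_j^Ff\|_B=\limsup_{N\to\infty}\frac1N\sum_{l=1}^N\big\|A_jT_j^l\big(x-Q^{(j)}_{F_j}x\big)\big\|,
$$
which tends to $0$ along $F$ by Theorem \ref{thm:one}. By linearity and density,
$S_j^Ff\to S_jf$ for all $f\in\mc{B}$, and in particular $S_j$ preserves
$\mc{B}$. Multiplication of operators is strongly continuous on bounded sets. So,
regarding $x\in X$ as a constant function, we obtain
\begin{equation}\label{eq:approx}
\lim_F\|f-f_F\|_B=0\quad\text{for}\quad
f:=S_{m-1}\cdots S_1x,\quad f_F:=S^F_{m-1}\cdots S^F_1x.
\end{equation}

The vector $M_Nx$ is the average of $T_m^{n_{\alpha(m)}}f(n)$ over
$\{1,\ldots,N\}^k$. We replace $f$ by the trigonometric polynomial
$$
f_F(n)=\sum_{\lambda_1,\ldots,\lambda_{m-1}}\Big(\prod_{j<m}w^{(j)}_{F_j}(\lambda_j)\Big)\,
z^n\,A_{m-1}P^{(m-1)}_{\lambda_{m-1}}\cdots A_1P^{(1)}_{\lambda_1}x,
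$$
where $z_a$ is the product of the $\lambda_j$ with $j<m$ and $\alpha(j)=a$. The
average of $z^nT_m^{n_{\alpha(m)}}$ is a product of $k$ averages in one variable.
It tends strongly to $P^{(m)}_{\lambda_m}$ with
$\lambda_m:=z_{\alpha(m)}^{-1}$ if $z_a=1$ for all $a\neq\alpha(m)$, and to $0$
otherwise. These conditions say exactly that $\lambda\in\Lambda$. Hence the
averages of $T_m^{n_{\alpha(m)}}f_F(n)$ converge to the finite sum
$$
y_F:=\sum_{\lambda\in\Lambda}\Big(\prod_{j<m}w^{(j)}_{F_j}(\lambda_j)\Big)\Pi_\lambda x,
$$
and consequently
$$
\limsup_{N\to\infty}\|M_Nx-y_F\|\leq\sup_l\|T_m^l\|\cdot\|f-f_F\|_B.
$$
By \eqref{eq:approx}, the sequence $(M_Nx)$ is Cauchy and its limit $Lx$ equals
$\lim_Fy_F$. Finally, all $y_F$ lie in $X_r(T_m)$, and so does $Lx$. Thus
$L_Fx=Q^{(m)}_{F_m}y_F\to Lx$ by \eqref{eq:reversible} and the uniform
boundedness of the $Q^{(m)}_{F_m}$.
\end{proof}

\section{Connection to the unweighted sum}\label{section:unweighted}

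It remains to compare the weighted sums $L_F$ with the partial sums $\Sigma_F$ of
\eqref{eq:net}. By part (a) below, divergence as in Proposition
\ref{prop:example} is the only way in which the formula of \cite{EKK} can fail.

\begin{A}
Assume \emph{(A1)} and \emph{(A2)}.
\begin{itemize}
\item[(a)] If $x\in X$ and the net $(\Sigma_Fx)$ converges, in norm or weakly,
then its limit is $Lx$.
\item[(b)] If for each $j$ the finite sums $\sum_{\lambda\in E}P^{(j)}_\lambda$,
$E\subset\mb{T}$, are uniformly bounded, then $\Sigma_F\to L$ strongly. This is
always the case if $X$ is a Hilbert space.
\end{itemize}
\end{A}

\begin{proof}
(a) Each $w^{(j)}_{F_j}$ is a convex combination of the indicator functions of
its level sets $\{w^{(j)}_{F_j}>t\}$, $0\leq t<1$, which are finite and contain
$F_j$. So $L_F$ is a convex combination of sums $\Sigma_G$ with $G_j\supset F_j$
for all $j$. Both topologies being locally convex, $(L_Fx)$ has the same limit as
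$(\Sigma_Fx)$.

(b) The hypothesis says that the indicator functions form a cut-off for each
$T_j$, and for this choice $L_F=\Sigma_F$. Now let $T$ act on a Hilbert space
with $C:=\sup_n\|T^n\|<\infty$. Bessel's inequality for the sequence $(T^nx)$,
whose mean Fourier coefficients are the $P_\lambda x$, gives
$\sum_{\lambda\in E}\|P_\lambda x\|^2\leq C^2\|x\|^2$. The same applies to $T^*$
and its projections $P_\lambda^*$, so
$$
\Big|\sum_{\lambda\in E}(P_\lambda x\,|\,y)\Big|
=\Big|\sum_{\lambda\in E}(P_\lambda x\,|\,P_\lambda^*y)\Big|\leq C^2\|x\|\,\|y\|.
$$
Hence $\|\sum_{\lambda\in E}P_\lambda\|\leq C^2$.
\end{proof}

\end{document}
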